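\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\h}{Homeo(X)}
\newcommand{\e}{\varepsilon}
\newcommand{\aut}{Aut(X,\mathcal B)}
\newcommand{\sub}{Sub(\Gamma)}
\newcommand{\pf}{\noindent\textsf{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title[On approximation of group actions on a Cantor set]{On approximation of group actions \\ on a Cantor set}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract} We describe the closure of the periodic actions of a
countable group $\Gamma$ on a Cantor set in the uniform topology
$\tau$. These actions are dense if and only if $\Gamma$ is amenable
and subgroup separable. Every action can be approximated by periodic
ones inside its own topological full group if and only if, in
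addition, all invariant random subgroups of $\Gamma$ are co-sofic.
The last condition cannot be dropped: we construct a finitely
generated solvable subgroup separable group which is not permutation
stable. This answers a question of Becker, Lubotzky, and Thom. We
also show that every homeomorphism $T$ of a Cantor set is the
$\tau$-limit of a sequence of periodic elements of $[[T]]$.
\end{abstract}

\maketitle

\section{Introduction}

The Rokhlin lemma says that a measure-preserving transformation can
be made periodic by changing it on a set of small measure. For free
actions of amenable groups, Ornstein and Weiss \cite{O-W} obtained a
substitute in which most of the space is cut into finite almost
invariant pieces. The group does not act on these pieces, however,
so their theorem does not produce a periodic action close to the
given one.

In Borel and Cantor dynamics no measure is given in advance, and
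closeness is tested against all probability measures. The resulting
uniform topology $\tau$ was studied in \cite{B-K}, \cite{B-D-K 1},
and \cite{B-D-K 2}. Periodic approximations of aperiodic
homeomorphisms of a Cantor set $X$ were constructed in \cite{B-D-M}.
Medynets \cite[Theorem 2.1]{M} then proved two statements:
(1) periodic homeomorphisms are $\tau$-dense in $\h$; (2) for any
$T\in\h$, the periodic elements of the topological full group $[[T]]$
are $\tau$-dense in the Borel full group of $T$. As reported in
\cite{M}, Miller \cite{Mil} extended (2) to full groups of countable
groups of homeomorphisms. A version for uniform measured full groups
appears in the recent paper \cite{E-N}. In all these results, the
object being approximated is one transformation, that is, an action
of $\mathbb Z$.

Here we approximate actions of an arbitrary countable group $\Gamma$
by periodic actions of the same group, so that all relations of
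$\Gamma$ must be kept. For each of the statements (1) and (2), we
find exactly the actions for which it holds (Theorem \ref{main}). It
follows that (1) holds for all actions of $\Gamma$ if and only if
$\Gamma$ is amenable and subgroup separable (LERF). For finitely
generated $\Gamma$, statement (2) holds for all actions if and only
if $\Gamma$ is amenable, LERF, and permutation stable (Corollary
\ref{groups}). In particular, both statements are true for virtually
polycyclic groups and for the lamplighter group. No freeness or
minimality is assumed.

The two criteria would coincide if every finitely generated amenable
LERF group were permutation stable. Whether this is so was asked by
Becker, Lubotzky, and Thom \cite[Question 8.6]{B-L-T}. Willis
\cite{Wi} has recently proved that such groups have the weaker
property of very flexible stability. In the last section, we answer
the question in the negative (Theorem \ref{example}). Thus, for group
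actions, statement (2) is strictly stronger than (1).

Since $\tau$ is not metrizable, density does not by itself give
convergent sequences. We characterize the limits of sequences of
Borel actions with finite orbits (Theorem \ref{borelSeq}). For a
single homeomorphism $T$, we find a sequence of periodic elements of
$[[T]]$ converging to $T$ (Theorem \ref{sequence}); in \cite{B-D-M}
this was done for aperiodic $T$. We also extend the Rokhlin property
of $(\h,\tau)$, proved in \cite{M}, to actions of all countable
groups (Theorem \ref{rokhlinProperty}).

\medskip\noindent{\bf Background.} We regard the Cantor set $X$ as a
subset of $\mathbb R$, so that it is linearly ordered. Its Borel
automorphisms form the group $\aut$, and $\mathcal M_1(X)$ is the set
of its Borel probability measures. The letter $\Gamma$ denotes a
countable group. A {\it Borel action} is a homomorphism
$\alpha:g\mapsto\alpha_g$ from $\Gamma$ to $\aut$. It is {\it
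continuous} if $\alpha(\Gamma)\subset\h$, {\it periodic} if
$\alpha(\Gamma)$ is finite, and {\it pointwise periodic} if all its
orbits are finite. For a finite set $S\subset\Gamma$, put
$$E_S(\alpha,\beta)=\{x\in X:\alpha_sx\neq\beta_sx\mbox{ for some }s\in S\}.$$

\begin{definition} The uniform topology $\tau$ on the set of Borel
actions of $\Gamma$ has the basic neighborhoods
$$U(\alpha;S;\mu;\e)=\{\beta:\mu(E_S(\alpha,\beta))<\e\},$$
where $S\subset\Gamma$ is finite, $\mu\in\mathcal M_1(X)$, and
$\e>0$.
\end{definition}

Finitely many measures can be replaced by their average, so for
$\Gamma=\mathbb Z$ this is the topology of \cite{M}. By a {\it
$\tau$-limit} of a family of actions we mean a point of its closure.
Dirac measures and dominated convergence show that a sequence
$(\beta^n)$ converges to $\alpha$ if and only if, for all $g$ and
$x$, we have $\beta^n_gx=\alpha_gx$ for all large $n$.

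Let $G$ be a countable subgroup of $\h$. Its {\it Borel full group}
$[G]_B$ consists of the Borel automorphisms that keep every point in
its $G$-orbit. Such automorphisms preserve all $G$-invariant
measures. The {\it topological full group} $[[G]]$ consists of the
homeomorphisms that agree with an element of $G$ on each atom of some
finite clopen partition. It is countable. If $G$ is generated by $T$,
we write $[[T]]$.

An action is {\it hyperfinite} if its orbit equivalence relation is
an increasing union of Borel equivalence relations with finite
classes. It is {\it $\mu$-hyperfinite} if it is hyperfinite on an
invariant Borel set of full $\mu$-measure.

Let $\sub\subset\{0,1\}^\Gamma$ be the compact space of subgroups of
$\Gamma$, and let $St_\alpha(x)\in\sub$ be the stabilizer of $x$. The
group $\Gamma$ is {\it LERF} if every finitely generated subgroup is
an intersection of subgroups of finite index. Equivalently, the
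subgroups of finite index are dense in $\sub$ (see \cite{G-K-M}).
Indeed, a non-empty basic open set
$\{H:A\subset H,\ B\cap H=\emptyset\}$, with $A$ and $B$ finite,
contains the subgroup generated by $A$.

An {\it invariant random subgroup} (IRS) is a conjugation-invariant
probability measure on $\sub$. If $m\in\mathcal M_1(X)$ is
$\alpha$-invariant, then its image $\theta(\alpha,m)$ under
$St_\alpha$ is an IRS. In the same way, a finite $\Gamma$-set with
the uniform measure defines an IRS. The weak$^*$ limits of the latter
are called {\it co-sofic}; they form a closed convex set. A finitely
generated group $\Gamma$ is {\it permutation stable} if every
sequence of maps $\Gamma\to Sym(k_n)$ that is asymptotically
multiplicative in the normalized Hamming metric is pointwise
asymptotic to a sequence of homomorphisms.

We will use the following known results.

\begin{theorem}\label{known}
(a) {\rm\cite{Kn-R}} A homeomorphism between closed nowhere dense
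subsets of two Cantor sets extends to a homeomorphism between the
Cantor sets.

(b) {\rm\cite{O-W, C-F-W, K-M}} A Borel action of an amenable group
is $\mu$-hyperfinite for every $\mu\in\mathcal M_1(X)$. Conversely,
if an action preserves $\mu$, is free $\mu$-almost everywhere, and is
$\mu$-hyperfinite, then the group is amenable.

(c) {\rm(See \cite{K-M}.)} Suppose $G$ has an invariant probability
measure. There is a $G$-invariant Borel map $x\mapsto m_x$ into the
ergodic $G$-invariant probability measures such that every ergodic
$m$ is concentrated on $\{x:m_x=m\}$, and $m=\int m_x\,dm(x)$ for
every invariant $m$. If $m$ is ergodic and $m(A)=m(B)$, then, up to
null sets, there is a Borel bijection $A\to B$ keeping each point in
its $G$-orbit.

(d) {\rm\cite{N}, \cite[Section 2]{D-J-K}} If a $G$-invariant Borel
set $Y$ carries no $G$-invariant probability measure, then there are
Borel injections $\psi_0,\psi_1:Y\to Y$ with disjoint images keeping
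each point in its $G$-orbit.

(e) {\rm\cite[Theorem 1.3]{B-L-T}} A finitely generated amenable
group is permutation stable if and only if all its IRS are co-sofic.
\end{theorem}

\section{Rokhlin lemma for group actions}

In this section, we describe the limits of periodic actions and
derive the criteria for their density. Then we turn to the Rokhlin
property and to sequences of periodic homeomorphisms.

\begin{theorem}\label{main} Let $\alpha$ be a Borel action of a
countable group $\Gamma$ on $X$.

(1) The action $\alpha$ is a $\tau$-limit of periodic continuous
actions if and only if
\begin{itemize}
\item[(H)] $\alpha$ is $\mu$-hyperfinite for every
$\mu\in\mathcal M_1(X)$;
\item[(F)] every stabilizer $St_\alpha(x)$ is a limit of subgroups of
finite index.
\end{itemize}

(2) Let $G\subset\h$ be a countable group with
$\alpha(\Gamma)\subset[G]_B$. Then $\alpha$ is a $\tau$-limit of
periodic actions with values in $[[G]]$ if and only if it satisfies
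(H), (F), and
\begin{itemize}
\item[(I)] $\theta(\alpha,m)$ is co-sofic for every $G$-invariant
$m\in\mathcal M_1(X)$.
\end{itemize}
\end{theorem}

We prove it together with its Borel counterpart, in which the
convergence takes place at every point.

\begin{theorem}\label{borelSeq} (1) A Borel action $\alpha$ is the
limit of a sequence of pointwise periodic Borel actions if and only
if it is hyperfinite and satisfies (F).

(2) If $\alpha(\Gamma)\subset[G]_B$, then such a sequence exists with
values in $[G]_B$ if and only if $\alpha$ is hyperfinite and
satisfies (F) and (I).
\end{theorem}

The proof rests on three lemmas. The first one makes a pointwise
periodic action continuous. It follows the passage from closed to
clopen towers in \cite{M}. The second one completes finite pieces of
orbits to finite $\Gamma$-sets when spare points are available;
subgroup separability plays a similar role in \cite{G-K-M} and
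\cite{Wi}. The third one deals with an invariant measure, which
leaves no spare points.

\begin{lemma}\label{clopen} Every neighborhood $U(\beta;S;\mu;\e)$ of
a pointwise periodic Borel action $\beta$ contains a periodic
continuous action $\gamma$. If $\beta(\Gamma)\subset[G]_B$, then
$\gamma$ can be chosen with values in $[[G]]$.
\end{lemma}
\pf Listing a $\beta$-orbit as $x_1<\dots<x_k$, we obtain a
homomorphism $\Gamma\to Sym(k)$. Record the number $k$ and the
restriction of this homomorphism to $S$. If
$\beta(\Gamma)\subset[G]_B$, record also the first elements
$h_i\in G$, in a fixed enumeration, with $h_ix_1=x_i$. There are
countably many records, and they split $X$ into invariant Borel sets,
which we call towers. A tower comes with a base $B$ (the set of least
points of its orbits), Borel injections $f_i:B\to X$,
$f_i(x_1)=x_i$, and a homomorphism $\rho:\Gamma\to Sym(k)$ taken from
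any one of its orbits. Thus,
$$\beta_sf_i=f_{\rho(s)i}\qquad(s\in S,\ 1\leq i\leq k).$$

Only countably many orbits contain atoms of $\mu$. Hence there is a
countable dense $\beta$-invariant set $D$ with $\mu(D)=0$. Apply
Lusin's theorem to the measures $A\mapsto\sum_i\mu(f_iA)$ on the
bases. We find finitely many towers, and in each of them a non-empty
compact set $A\subset B\setminus D$ on which all $f_i$ are
continuous, such that the union of all the sets $f_iA$ has measure
greater than $1-\e$. These sets are compact, disjoint, and nowhere
dense. Enclose them in pairwise disjoint clopen sets
$O_i\supset f_iA$.

For each of the chosen towers, use Theorem \ref{known}(a) to extend
$f_i|_A$ to a homeomorphism $\bar f_i$ from $O=O_1$ onto $O_i$. In
the case of $[G]_B$, take instead $O=\bigcap_ih_i^{-1}O_i$ and
$\bar f_i=h_i|_O$. Put
$$\gamma_g\bar f_i(x)=\bar f_{\rho(g)i}(x)\qquad(x\in O,\ g\in\Gamma),$$
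and let $\gamma$ fix all remaining points. Then $\gamma$ is a
periodic continuous action, with values in $[[G]]$ in the second
case. For $s\in S$, we have $\gamma_s=\beta_s$ on every $f_iA$. \epf

From now on, $S_1\subset S_2\subset\dots$ are finite sets with union
$\Gamma$.

\begin{lemma}\label{spare} Let $\alpha$ be hyperfinite and satisfy
(F). Let $Y$ be an $\alpha$-invariant Borel set, and let
$\phi_1,\phi_2,\ldots:Y\to Y$ be Borel injections with disjoint
images. Then $\alpha|_Y$ is the limit of a sequence of pointwise
periodic Borel actions $\beta^n$ on $Y$. If $\alpha$ and all $\phi_k$
keep each point in its $G$-orbit, then so do the $\beta^n$.
\end{lemma}
\pf Let $F_n$ be finite Borel equivalence relations increasing to the
orbit relation of $\alpha|_Y$. The sets
$W_n=\bigcup_{k>n}\phi_k(Y)$ decrease to $\emptyset$. Fix $n$, and
let $C=\{y_1<\dots<y_l\}$ be a class of the restriction of $F_n$ to
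$Y\setminus W_n$.

Write $C=\{\alpha_dy_1:d\in D\}$ with $D\subset\Gamma$ finite. By
(F), some subgroup $H$ of finite index has the same intersection with
$D^{-1}(S_n\cup\{1\})D$ as $St_\alpha(y_1)$. The map
$\alpha_dy_1\mapsto dH$ is then a well-defined injection of $C$ into
$\Gamma/H$ that respects all equalities $\alpha_sy_i=y_j$ with
$s\in S_n$. So there are $k\geq l$ and a homomorphism
$\rho:\Gamma\to Sym(k)$ such that
$$\alpha_sy_i=y_j\quad\Longrightarrow\quad\rho(s)i=j\qquad(s\in S_n).$$
This requirement depends only on $l$ and on the set of triples
$(s,i,j)$ with $\alpha_sy_i=y_j$. We fix one pair $(k,\rho)$ for each
of these countably many patterns, which makes the construction Borel.

Put $y_{l+i}=\phi_{n+i}(y_1)$ for $1\leq i\leq k-l$. The added points
lie in $W_n$, and no point is added twice, to the same class or to
different ones. Define $\beta^n_gy_i=y_{\rho(g)i}$ on every enlarged
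class, and let $\beta^n$ fix the rest of $Y$. Given $x\in Y$ and
$g\in\Gamma$, for all large $n$ we have $g\in S_n$, and the points
$x$ and $\alpha_gx$ are $F_n$-equivalent and lie outside $W_n$. Then
$\beta^n_gx=\alpha_gx$. \epf

The next lemma relies on the principle that a hyperfinite graph is
almost determined by its local statistics. The principle is due to
Schramm \cite{Sch}, Newman and Sohler \cite{N-S}, and Elek \cite{E},
and it also underlies \cite{B-L-T}. We need it inside a given full
group and therefore include a proof. The coupling by exponential
variables used below is standard (see \cite{An-S}), and the second
moment argument comes from \cite{A-W}.

\begin{lemma}\label{pmp} Let $\alpha(\Gamma)\subset[G]_B$, and let
$m\in\mathcal M_1(X)$ be $G$-invariant and $G$-ergodic. Suppose that
$\alpha$ is $m$-hyperfinite and $\theta=\theta(\alpha,m)$ is
co-sofic. Then every $U(\alpha;S;m;\e)$ contains a pointwise periodic
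action with values in $[G]_B$.
\end{lemma}
\pf If $m$ has an atom, then it is concentrated on a finite
$G$-orbit. We take $\alpha$ on this orbit and the trivial action
elsewhere. So assume that $m$ is non-atomic. We write $gx$ for
$\alpha_gx$, assume $\e<1$, and put $\eta=\e/3$.

(i) {\it A local rule.} Let $Q$ be a Borel map from $\sub$ to the
probability vectors in $\ell^1(\Gamma)$. If $y$ is a point of any
$\Gamma$-set and $H$ is its stabilizer, let $p_y$ be the image of
$Q(H)$ under $g\mapsto gy$. The number
$$\Delta_Q(H)=\sum_{s\in S}\|p_y-p_{sy}\|_1$$
depends only on $H$. We claim that $Q$ can be chosen so that
\begin{equation}\label{reiter}
\int\Delta_Q\,d\theta<\eta.
\end{equation}
Sending each point to the least point of its class in a large finite
subrelation, we obtain a Borel map $q:X\to\Gamma$ with
$$\sum_{s\in S}m(\{x:q(x)x\neq q(sx)sx\})<\eta/2.$$
Disintegrate $m=\int m_H\,d\theta(H)$ over the map $St_\alpha$, and
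let $Q(H)$ be the distribution of $q$ with respect to $m_H$. Since
$m$ is invariant, $s$ carries $m_H$ to $m_{sHs^{-1}}$ for almost
every $H$. Hence, for a point $y$ with stabilizer $H$,
$$p_y-p_{sy}=\int\big(\delta_{q(x)y}-\delta_{q(sx)sy}\big)\,dm_H(x).$$
As $x$ and $y$ have the same stabilizer, the integrand vanishes when
$q(x)x=q(sx)sx$. This gives (\ref{reiter}).

By the invariance of $\theta$, replacing $Q$ with $Q'$ changes the
integral in (\ref{reiter}) by at most $2|S|\int\|Q-Q'\|_1\,d\theta$.
Thus, we may assume that $Q$ is locally constant and that all its
values are supported in one finite set $K\subset\Gamma$.

(ii) {\it Two partitions with almost the same statistics.} Let $\xi$
be a positive function on a linearly ordered $\Gamma$-set. Denote by
$c(y)$ the point $w$ of the support of $p_y$ that minimizes
$\xi(w)/p_y(w)$; in case of a tie, take the least one. We call the
non-empty fibers of $c$ {\it cells}. A cell lies in one orbit and has
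at most $|K|$ points. Call $y$ a {\it boundary point} if $sy$ is
outside the cell of $y$ for some $s\in S$. Two cells have the same
{\it type} if there is a bijection $j$ between them such that
$sy=y'\Leftrightarrow sj(y)=j(y')$ for all $s\in S$ and all $y,y'$ in
the first cell. There are finitely many types.

Suppose first that the values of $\xi$ are independent exponential
random variables of mean one. Let $p=p_y$, $p'=p_{sy}$, and
$d=\|p-p'\|_1$. For $w$ in both supports,
$$\mathbb P(c(y)=c(sy)=w)=
\Big(\sum_u\max\Big\{\frac{p(u)}{p(w)},\frac{p'(u)}{p'(w)}\Big\}\Big)^{-1}
\geq\frac{\min\{p(w),p'(w)\}}{1+d/2}.$$
Summing over $w$, we get
$\mathbb P(c(y)=c(sy))\geq(1-d/2)/(1+d/2)\geq1-d$.

For a point $y$ with stabilizer $H$, let $f_t(H)$ be the probability
that its cell has type $t$, and let $f_\partial(H)$ be the
probability that it is a boundary point. We have just shown that
$f_\partial\leq\Delta_Q$. The cell of $y$ lies in $K^{-1}Ky$ and is
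determined by the values of $\xi$ on $Wy$, where $W=KK^{-1}K$. Since
$Q$ is locally constant, $f_t(H)$ and $f_\partial(H)$ depend only on
the intersection of $H$ with a fixed finite set. In particular, these
functions are continuous. Put $\kappa_t=\int f_t\,d\theta$; then
$\sum_t\kappa_t=1$.

Take a finite $\Gamma$-set whose IRS is close to $\theta$, and apply
the law of large numbers to many disjoint copies of it. We obtain a
finite $\Gamma$-set $Z$ and a partition of $Z$ into cells such that,
for every $t$, the proportion $b_t$ of points lying in cells of type
$t$ is as close to $\kappa_t$ as we wish.

On $X$, take finite clopen partitions $\mathcal P_k$ with mesh
tending to zero. Let $\xi$ be constant on the atoms of
$\mathcal P_k$, with independent exponential values. Let $I(x)$ be
the indicator of one of the above events at $x$, and let $f$ be the
corresponding function $f_t$ or $f_\partial$. For almost every pair
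$(x,x')$, the two points lie in different orbits. For large $k$,
distinct points of $Wx\cup Wx'$ then lie in distinct atoms, so $I(x)$
and $I(x')$ are independent with means $f(St_\alpha(x))$ and
$f(St_\alpha(x'))$. By dominated convergence, the mean of the random
variable $\int I\,dm$ tends to $\int f\,d\theta$, and its variance
tends to zero. Choosing a suitable value of $\xi$, we obtain a Borel
partition of $X$ into cells with two properties. The boundary points
have measure less than $\eta$. For every $t$, the measure $a_t$ of
the union of cells of type $t$ is as close to $\kappa_t$ as we wish.

Call a type $t$ {\it frequent} if $\kappa_t>0$. We choose the two
partitions so that
\begin{equation}\label{freq}
a_t\geq(1-\eta)b_t\mbox{ for frequent }t,\qquad
\sum_{t\ {\rm frequent}}b_t>1-\eta.
\end{equation}

(iii) {\it Assembling copies of $Z$.} Fix a Borel set $B$ with
$m(B)=(1-\eta)/|Z|$. Let $t$ be a frequent type whose cells have $l$
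points. There are $b_t|Z|/l$ cells of this type in $Z$, and the least
points of the cells of this type in $X$ form a set of measure
$a_t/l$. By (\ref{freq}), we can assign to the cells of type $t$ in
$Z$ disjoint subsets of this set, each of measure $m(B)$. Identify
each subset with $B$ by Theorem \ref{known}(c).

After removing a null set from $B$, we get Borel injections
$\phi_z:B\to X$ for all $z$ in the cells of frequent types. They have
disjoint images and keep points in their $G$-orbits. For every such
cell $C\subset Z$ and every $x\in B$, the map $z\mapsto\phi_z(x)$ is
a bijection of $C$ onto a cell of $X$ as in the definition of type.
By (\ref{freq}), the union $A$ of the images has measure greater than
$(1-\eta)^2$. Since $|Z|m(B)<1$, we can use Theorem \ref{known}(c)
again, discarding another null set, to define such injections
$\phi_z$ for the remaining $z\in Z$, keeping all images disjoint.

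Put $\beta_g\phi_z(x)=\phi_{gz}(x)$, and let $\beta$ fix all other
points. This is a periodic action with values in $[G]_B$. If $y\in A$
is not a boundary point, then $\beta_sy=sy$ for all $s\in S$.
Therefore, $m(E_S(\alpha,\beta))<1-(1-\eta)^2+\eta<\e$. \epf

\noindent\textsf{Proof of Theorems \ref{main} and \ref{borelSeq}.}
{\it Necessity.} Let $\alpha$ be a $\tau$-limit of pointwise periodic
Borel actions. If such an action $\beta$ belongs to
$U(\alpha;S;\delta_x;1/2)$, then the subgroup $St_\beta(x)$ has
finite index and has the same intersection with $S$ as
$St_\alpha(x)$. This proves (F).

Suppose pointwise periodic actions $\beta^n$ converge to $\alpha$ at
every point of an $\alpha$-invariant Borel set $Y$. Call two points
of $Y$ $F_n$-equivalent if they lie in one $\alpha$-orbit and in one
$\beta^k$-orbit for each $k\geq n$. These finite Borel equivalence
relations increase to the orbit relation of $\alpha|_Y$. For $Y=X$,
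we get the hyperfiniteness in Theorem \ref{borelSeq}.

To prove (H), we may assume that $\mu$ is $\alpha$-quasi-invariant,
replacing it by a weighted sum of its translates. Choose pointwise
periodic $\beta^n\in U(\alpha;S_n;\mu;2^{-n})$. By the
Borel--Cantelli lemma, the preceding argument applies to an invariant
set $Y$ of full measure.

Finally, let $m$ be $G$-invariant, and let
$\beta\in U(\alpha;S;m;\e)$ be pointwise periodic with values in
$[G]_B$. Then $\beta$ preserves $m$. So $\theta(\beta,m)$ is an
average of the IRS of the finite $\beta$-orbits, and it is co-sofic.
The distributions of $H\cap S$ under $\theta(\alpha,m)$ and
$\theta(\beta,m)$ differ by less than $\e$ on every event. This
proves (I).

\smallskip
{\it Sufficiency in Theorem \ref{borelSeq}.} For (1), apply Lemma
\ref{spare} to $Y=X$ and any homeomorphisms $\phi_k$ of $X$ onto
disjoint clopen sets.

For (2), suppose first that $G$ has an invariant probability measure.
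Since $[[G]]$ is countable, for each $n$ there is a countable list of
periodic actions with values in $[[G]]$ that realizes every possible
restriction of such an action to $S_n$. By Lemmas \ref{pmp} and
\ref{clopen}, this list meets $U(\alpha;S_n;m;2^{-n})$ for every
ergodic $G$-invariant $m$. Let $\gamma^n$ act at $x$ as the first
member of the list that lies in $U(\alpha;S_n;m_x;2^{-n})$. The map
$x\mapsto m_x$ is Borel and $G$-invariant. Hence $\gamma^n$ is a
pointwise periodic Borel action with values in $[G]_B$, and
$$m(E_{S_n}(\alpha,\gamma^n))\leq2^{-n}$$
for every ergodic, and thus for every, $G$-invariant $m$. Let $Y$ be
the $G$-saturation of $\limsup_nE_{S_n}(\alpha,\gamma^n)$. It is null
for all $G$-invariant probability measures, and $\gamma^n$ converges
to $\alpha$ outside $Y$. If $G$ has no invariant probability measure,
put $Y=X$.

In both cases, Theorem \ref{known}(d) applies to $Y$. The injections
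$\phi_k=\psi_1^k\psi_0$ have disjoint images. We take the actions
given by Lemma \ref{spare} on $Y$ and the actions $\gamma^n$ on
$X\setminus Y$.

\smallskip
{\it Sufficiency in Theorem \ref{main}.} Fix $U(\alpha;S;\mu;\e)$. By
(H), the action $\alpha$ is hyperfinite on an invariant Borel set $Y$
with $\mu(Y)=1$. In case (2), we can make $Y$ invariant under $G$:
apply (H) to a weighted sum of the $G$-translates of $\mu$, and
intersect the $G$-translates of the resulting set. Let $\alpha'$ be
equal to $\alpha$ on $Y$ and trivial elsewhere. It is hyperfinite and
satisfies (F). In case (2), it also satisfies (I), because
$\theta(\alpha',m)$ is a convex combination of $\delta_\Gamma$ and an
IRS that is co-sofic by (I) for $\alpha$. Theorem \ref{borelSeq},
applied to $\alpha'$, gives a pointwise periodic action in
$U(\alpha;S;\mu;\e/2)$, with values in $[G]_B$ in case (2). It
remains to use Lemma \ref{clopen}. \epf

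\noindent{\bf Groups with dense periodic actions}

\medskip\noindent
Let $\sigma$ be the shift action
$(\sigma_g\omega)(h)=\omega(g^{-1}h)$ on $X^\Gamma$. Since $X^\Gamma$
is a Cantor set, we may view $\sigma$ as a continuous action on $X$.

\begin{corollary}\label{groups} Let $\Gamma$ be a countable group.

(1) The following are equivalent: (i) every continuous action of
$\Gamma$ is a $\tau$-limit of periodic continuous actions; (ii) the
same holds for every Borel action; (iii) $\Gamma$ is amenable and
LERF.

(2) The following are equivalent: (i) every continuous action
$\alpha$ of $\Gamma$ is a $\tau$-limit of periodic actions with
values in $[[\alpha(\Gamma)]]$; (ii) for every countable group
$G\subset\h$, every action of $\Gamma$ with values in $[G]_B$ is a
$\tau$-limit of periodic actions with values in $[[G]]$; (iii)
$\Gamma$ is amenable and LERF, and all its IRS are co-sofic.

For finitely generated $\Gamma$, condition (2)(iii) means that
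$\Gamma$ is amenable, LERF, and permutation stable.
\end{corollary}
\pf In both parts, (iii) implies (ii) by Theorems \ref{main} and
\ref{known}(b), and (ii) clearly implies (i). To deduce (iii) from
(i), apply Theorem \ref{main} to $\sigma$. Fix a non-atomic
$\nu\in\mathcal M_1(X)$. For $H\in\sub$, let $\nu_H$ be the
distribution of a random $\omega\in X^\Gamma$ that is constant on the
cosets $Hh$ and takes independent $\nu$-distributed values on
distinct cosets. Almost every such $\omega$ has stabilizer $H$. So
(F) implies that $\Gamma$ is LERF. The measure $\nu_{\{1\}}$ is
invariant, so (H) and Theorem \ref{known}(b) imply amenability. As in
\cite{A-G-V}, for any IRS $\theta$ the measure
$m=\int\nu_H\,d\theta(H)$ is invariant and $\theta(\sigma,m)=\theta$.
So (I) implies that $\theta$ is co-sofic. The last assertion is
Theorem \ref{known}(e). \epf

\noindent{\bf Remark.} For $\Gamma=\mathbb Z$, we recover
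\cite[Theorem 2.1]{M} and, on Cantor sets, Miller's extension of it.
Both parts of the corollary apply to virtually polycyclic groups
\cite{Mal, B-L-T} and to wreath products of two finitely generated
abelian groups \cite{Al, L-L}. Both fail for the free group of rank
two, which is LERF and stable but not amenable. They also fail for
the Baumslag--Solitar group $BS(1,2)$, which is amenable and stable
\cite{B-L-T} but not LERF. Together with Theorem \ref{example}, this
shows that none of the three conditions follows from the other two.

\medskip\noindent{\bf Rokhlin property}

\medskip\noindent
In \cite{M}, a dense conjugacy class in $(\h,\tau)$ is obtained from
the density of periodic homeomorphisms. Dense conjugacy classes of
actions exist even when periodic actions are not dense.

\begin{theorem}\label{rokhlinProperty} For every countable group
$\Gamma$, the conjugates of $\sigma$ by homeomorphisms are
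$\tau$-dense in the set of all Borel actions of $\Gamma$.
\end{theorem}
\pf Fix $U(\alpha;S;\mu;\e)$. The formula $j(x)(h)=\alpha_{h^{-1}}x$
defines a Borel injection $j:X\to X^\Gamma$ with
$j\alpha_g=\sigma_gj$. Put $\nu=\mu+\sum_{s\in S}(\alpha_s)_*\mu$.
Choose countable dense sets $D\subset X$ and $D'\subset X^\Gamma$
such that $D\cup j^{-1}D'$ is $\nu$-null. By Lusin's theorem, $j$ is
continuous on a compact set $A$ that misses $D\cup j^{-1}D'$ and
satisfies $\nu(X\setminus A)<\e$. Both $A$ and $jA$ are nowhere
dense, so $j|_A$ extends to a homeomorphism $R:X\to X^\Gamma$. We
have $R^{-1}\sigma_sRx=\alpha_sx$ whenever $x$ and $\alpha_sx$ lie in
$A$. Hence $R^{-1}\sigma R\in U(\alpha;S;\mu;\e)$. \epf

\noindent{\bf Sequences of periodic homeomorphisms}

\medskip\noindent
For one homeomorphism, the continuity in Theorem \ref{main} and the
everywhere convergence in Theorem \ref{borelSeq} can be achieved at
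the same time.

\begin{theorem}\label{sequence} For every $T\in\h$, there are
$P_n\in[[T]]$ of finite order such that, for each $x\in X$, we have
$P_nx=Tx$ for all large $n$.
\end{theorem}
\pf (i) Put $L_0=0$, and let $l_j=3^{j-1}$, $L_j=4l_j$ for $j\geq1$.
Let $X_j$ be the open invariant set of points whose orbits have more
than $L_j$ elements. We construct pairwise disjoint open sets
$D_j\subset X_j$, $j\geq1$, such that $D_j$ meets every orbit in
$X_j$.

Partition $X_j$ into countably many compact open sets $W_k$ with
$T^iW_k\cap W_k=\emptyset$ for $0<i\leq L_j$. As in the usual marker
construction, set
$$W_k'=W_k\setminus\bigcup_{r<k}\bigcup_{|i|\leq L_j}T^iW_r',\qquad
B_j=\bigcup_kW_k',\qquad Y_j=\bigcup_{0\leq i<l_j}T^iB_j.$$
The sets $B_j$ and $Y_j$ are clopen in $X_j$. The set $B_j$ meets
every orbit in $X_j$, and $T^iB_j\cap B_j=\emptyset$ for
$0<i\leq L_j$.

We claim that, for every $x$, one of the points $T^ix$,
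$0\leq i<l_j$, lies outside $Y_1\cup\dots\cup Y_{j-1}$. This is
trivial for $j=1$. The integers $i\in[0,3l_j)$ with $T^ix\in Y_j$
form an interval of length at most $l_j$. So $l_j$ consecutive
integers of $[0,3l_j)$ remain, and the claim for $j+1$ follows from
the claim for $j$. Applying the claim to points of $B_j$, we see that
$D_j=Y_j\setminus(Y_1\cup\dots\cup Y_{j-1})$ meets every orbit in
$X_j$. It is open because the sets $X_j$ decrease.

(ii) Put $D_0=X$. For $j\geq0$, let $M_j$ be the set of all $x$ whose
orbit has at most $L_{j+1}$ elements and contains no point of $D_j$
smaller than $x$. Since $D_j$ is open, $M_j$ is closed. The set
$M=\bigcup_j(D_j\cap M_j)$ consists of exactly one point from each
finite orbit. Hence the open set
$$O_n=D_n\cup\bigcup_{j\geq0}\{x\in D_j:dist(x,M_j)<1/n\}$$
meets every orbit. A point belongs to at most two of the sets $D_j$.
Therefore, a point outside $M$ belongs to only finitely many $O_n$.
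Write $O_n$ as an increasing union of clopen sets. Their
$T$-saturations cover $X$, so one of them, say $C_n$, meets every
orbit.

(iii) By compactness, every orbit visits $C_n$ with uniformly bounded
gaps. Let $T_n\in[[T]]$ be the first return map of $T$ on $C_n$,
extended by the identity, and put $P_n=TT_n^{-1}$. If $y\in C_n$ has
return time $r$, then $Ty,\dots,T^ry$ form a cycle of $P_n$. These
cycles cover $X$, so $P_n$ has finite order. We have $P_nx=Tx$ unless
$C_n$ contains both $x$ and another point of its orbit. If
$x\notin M$, then $x\notin C_n$ for large $n$. If $x\in M$, then the
finitely many other points of its orbit lie outside $M$, and hence
outside $C_n$ for large $n$. \epf

\noindent{\bf Remark.} We do not know whether Theorem \ref{sequence}
extends to all groups of Corollary \ref{groups}(2). By Theorem
\ref{borelSeq} applied to $\sigma$, this would imply that all their
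Borel actions are hyperfinite, which is a case of Weiss's problem
\cite{W}.

\section{An amenable LERF group which is not stable}

In this section, we show that the two parts of Corollary \ref{groups}
define different classes of finitely generated groups.

\begin{theorem}\label{example} There is a three-generated central
extension $\Lambda$ of the group $(\mathbb Z/2)^2\wr\mathbb Z$ that
is LERF and has a normal subgroup $N$ for which the IRS $\delta_N$ is
not co-sofic. In particular, $\Lambda$ is amenable and LERF but not
permutation stable.
\end{theorem}

The group is a variant of P.~Hall's center-by-metabelian groups
\cite{H}. We arrange that a central element $z_1$ lies outside the
normal closure of an element $e_0$, although in every finite
$\Lambda$-set $e_0$ moves at least half as many points as $z_1$.

Let $V$ be the vector space over $\mathbb F_2$ with basis $e_i,f_i$
($i\in\mathbb Z$), and let $V_0$ be the span of the $e_i$. Let $t$ be
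the automorphism of $V$ that increases all indices by one. Let $Z$ be
the $\mathbb F_2$-space with basis $z_1,z_2,\ldots$. Denote by
$Z_{>n}$ the span of the $z_m$ with $m>n$, and by $Z_{ev}$ the span
of all $z_n+z_{n+1}$. The latter consists of the sums of an even
number of basis vectors.

Choose primes $p_1=5$ and $p_{n+1}>5np_1\cdots p_n$, and put
$r_n=\lfloor p_n/5\rfloor$. Define bilinear maps
$b_n:V\times V\to Z$ by
$$\begin{array}{ll}
b_n(f_i,f_j)=z_n & \mbox{if }j-i\equiv r_n\pmod{p_n},\\
b_n(e_i,f_j)=z_n+z_{n+1} & \mbox{if }j-i\equiv 2r_n\pmod{p_n},
\end{array}$$
and $b_n=0$ on all other pairs of basis vectors. The map $b_n$
vanishes on a pair of basis vectors whose indices differ by less than
$r_n$. So $b=\sum_nb_n$ is well defined. Let $L$ be the set
$V\times Z$ with the multiplication
$$(u,z)(v,z')=(u+v,\ z+z'+b(u,v)).$$
This is a locally finite group. We identify $u$ with $(u,0)$ and $z$
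with $(0,z)$. The subgroup $Z$ is central, and the commutator of
$(u,z)$ and $(v,z')$ equals
$$[u,v]=b(u,v)+b(v,u).$$
Since $b(tu,tv)=b(u,v)$, the formula $t(u,z)=(tu,z)$ defines an
automorphism of $L$. Set
$$\Lambda=L\rtimes\langle t\rangle,\qquad N=V_0\times Z_{ev}.$$
Then $Z$ is central in $\Lambda$, and
$\Lambda/Z=V\rtimes\langle t\rangle=(\mathbb Z/2)^2\wr\mathbb Z$.
Thus, $\Lambda$ is solvable and hence amenable. The map $b$ vanishes
on $V_0\times V_0$, and $[V_0,V]\subset Z_{ev}$. So $N$ is a normal
subgroup of $\Lambda$, with $e_0\in N$ and $z_1\notin N$.

As $2r_n<r_{n+1}$, the commutator $[e_0,f_{2r_n}]$ is the sum of
$z_n+z_{n+1}$ and of some vectors $z_m+z_{m+1}$ with $m<n$. By
induction,
\begin{equation}\label{span}
\mbox{the commutators }[e_0,f_d],\ d\in\mathbb Z,\mbox{ span }Z_{ev}.
\end{equation}

\begin{lemma}\label{crt} Let $u\in V\setminus V_0$ and $k\geq1$. For
every sufficiently large $n$, there is a multiple $d$ of $k$ with
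$[u,t^du]=z_n$.
\end{lemma}
\pf Suppose that the indices of the basis vectors occurring in $u$
differ by at most $w$. Let $i_0$ and $i_1$ be the least and the
greatest $i$ for which $f_i$ occurs in $u$, and put $h=i_1-i_0$. Take
any $n\geq k+w$ with $r_n>2w$. Since $p_n>k$, the Chinese remainder
theorem gives an integer $d$ such that $0\leq d<kp_1\cdots p_n$ and
$$d\equiv0\pmod{kp_1\cdots p_{n-1}},\qquad d+h\equiv r_n\pmod{p_n}.$$
We compute $b_m(u,t^du)+b_m(t^du,u)$ for every $m$.

If $m<n$, then $p_m$ divides $d$. Both terms equal $b_m(u,u)$, and
they cancel. If $m>n$, then both terms vanish, because
$d+w<np_1\cdots p_n\leq r_m$.

Let $m=n$. If $i$ and $j$ are indices occurring in $u$, then
$$j+d-i\equiv r_n+(j-i-h)\pmod{p_n},$$
and the right-hand side lies strictly between $0$ and $2r_n$. Hence
the only contributions to $b_n(u,t^du)$ come from pairs
$(f_i,f_{j+d})$ with $j-i=h$. There is exactly one such pair, namely
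the one with $i=i_0$, $j=i_1$. So $b_n(u,t^du)=z_n$. The differences
of indices in $b_n(t^du,u)$ have residues strictly between $p_n-2r_n$
and $p_n$. Since $p_n-2r_n\geq3r_n$, this term vanishes. \epf

By (\ref{span}) and Lemma \ref{crt} with $u=f_0$, the subgroup
generated by $e_0$, $f_0$, and $t$ contains $Z$. Hence it equals
$\Lambda$.

\begin{lemma}\label{dichotomy} If $H\subset\Lambda$ is a finitely
generated subgroup, then either $H\cap Z$ is finite or
$H\supset Z_{>n}$ for some $n$. Consequently,
$H=\bigcap_nHZ_{>n}$.
\end{lemma}
\pf If $H\subset L$, then $H$ is finite. Otherwise,
$H=(H\cap L)\rtimes\langle s\rangle$, where $s\in Lt^k$ for some
$k\geq1$.

Suppose that $H\cap L$ contains an element $(u,z)$ with
$u\notin V_0$. Conjugating it by powers of $s$ and taking
commutators, we see that $[u,t^du]\in H$ for all multiples $d$ of
$k$. By Lemma \ref{crt}, $H$ contains some $Z_{>n}$.

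Suppose now that $H\cap L$ lies in $V_0\times Z$, which is an
elementary abelian group. Since $H$ is finitely generated, $H\cap L$
is a finitely generated module over the Noetherian ring
$\mathbb F_2[s,s^{-1}]$. Its submodule $H\cap Z$ is then finitely
generated. As $s$ acts trivially on it, it is finite.

The last assertion is obvious if $H$ contains some $Z_{>n}$. Let
$H\cap Z$ be finite and $g\in\bigcap_nHZ_{>n}$. Write $g=hz$ with
$h\in H$, $z\in Z$. The finite set $z+(H\cap Z)$ meets every
$Z_{>n}$. So it contains zero, and $g\in H$. \epf

\begin{lemma}\label{quotient} The groups $\Lambda/Z_{>n}$ are LERF.
\end{lemma}
\pf A group with a LERF subgroup $\Gamma'$ of finite index is LERF.
Indeed, a finitely generated subgroup $H$ is a finite union of cosets
of the finitely generated group $H\cap\Gamma'$, and so it is closed
in the profinite topology.

Put $q=p_1\cdots p_n$ and $V'=(t^q-1)V$. Modulo $Z_{>n}$, we have
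$b=b_1+\dots+b_n$, and this sum vanishes on $V'\times V'$. Therefore,
$V'\rtimes\langle t\rangle$ is a subgroup of finite index in
$\Lambda/Z_{>n}$. It is isomorphic to $V\rtimes\langle t\rangle$,
which is known to be LERF \cite{Al}. For completeness, we recall the
argument.

Let $H\subset V\rtimes\langle t\rangle$ be finitely generated and
$g\notin H$. Virtually cyclic groups are LERF, so it suffices to find
a $t$-invariant subspace $V''\subset V$ of finite index with
$g\notin HV''$. If $g\notin HV$, take $V''=V$. Otherwise, we may
assume that $g\in V\setminus M$, where $M=H\cap V$, and we need
$g\notin M+V''$. For $k\geq1$, a finitely generated module over
$\mathbb F_2[t^k,t^{-k}]$ is a direct sum of a finite module and a
free one. So its submodules of finite index intersect in zero. If
$H\subset V$, then $g+M$ is a finite set of non-zero vectors, and we
choose $V''$ missing it. If not, $M$ is $t^k$-invariant for some
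$k\geq1$. Considering the module $V/M$, we find a $t^k$-invariant
subspace $M'\supset M$ of finite index with $g\notin M'$. Take
$V''=\bigcap_{0\leq i<k}t^iM'$. \epf

\noindent\textsf{Proof of Theorem \ref{example}.} Let
$H\subset\Lambda$ be finitely generated and $g\notin H$. By Lemma
\ref{dichotomy}, $g\notin HZ_{>n}$ for some $n$. By Lemma
\ref{quotient}, some subgroup of finite index contains $H$ but not
$g$. Thus, $\Lambda$ is LERF.

Consider a finite transitive $\Lambda$-set on which $z_1$ acts
non-trivially. The kernel of the action has finite index. So it is
finitely generated and has infinite intersection with $Z$. By Lemma
\ref{dichotomy}, it contains some $z_n$. Then the element
$z_1+z_n\in Z_{ev}$ acts non-trivially, and by (\ref{span}) so does
some commutator $[e_0,f_d]$. This commutator is central and the
action is transitive, so it moves every point. It is a product of
two conjugates of the involution $e_0$. Hence $e_0$ moves at least
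half of the points.

Summing over the orbits, we see that the IRS $\theta$ of any finite
$\Lambda$-set satisfies
$$\theta(\{H:z_1\notin H\})\leq2\,\theta(\{H:e_0\notin H\}).$$
Both sets are clopen, so the inequality holds for all co-sofic IRS.
For $\delta_N$, the left-hand side is $1$ and the right-hand side is
$0$. Therefore, $\delta_N$ is not co-sofic. By Theorem
\ref{known}(e), $\Lambda$ is not permutation stable. \epf

\begin{corollary} The shift action of $\Lambda$ on the Cantor set
$X^\Lambda$ is a $\tau$-limit of periodic continuous actions, but not
of periodic actions with values in its own topological full group.
\end{corollary}
\pf By Theorem \ref{example} and the proof of Corollary \ref{groups},
this action satisfies (H) and (F) but not (I). \epf

\end{document}
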